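\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[authoryear,round]{natbib}
\usepackage[toc,page]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Sign Rule for the\\ Elasticity of Intertemporal Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Flynn, Schmidt, and Toda that, under recursive preferences, the response of consumption to a rise in continuation value has the sign of $1-\text{EIS}\times\text{REMV}$. Here EIS is the elasticity of intertemporal substitution and REMV is the relative elasticity of the marginal value of wealth. The proof compares two values of one increasing function. It needs neither the implicit function theorem nor a second-order condition, and it yields an exact rule for discrete shocks as well. Like the original proof, it requires the EIS to exist and be nonnegative. We show by example that neither requirement can be dropped.
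\end{abstract}

\section{Introduction}

In models with the recursive preferences of \citet{EZ} and \citet{Weil}, much turns on whether the elasticity of intertemporal substitution (EIS) exceeds one. In the long-run risk model of \citet{BY}, for instance, this decides whether good news about growth raises the ratio of wealth to consumption.

\citet{FST}, henceforth FST, identify the general principle behind such results. Let $\psi$ be the EIS and let $\varepsilon$ be the relative elasticity of the marginal value of wealth (REMV). Their main theorem says that, if continuation value is concave in wealth, a favorable shock to it moves consumption in the direction of $1-\varepsilon\psi$. They obtain the derivative of consumption from the implicit function theorem, compute two total derivatives in terms of it, substitute these into the quotient that defines $\psi$, solve the resulting equation, and sign its coefficient.\footnote{Our descriptions and numbering refer to the January 2022 version, arXiv:2201.10673. We have not compared its text with that of the journal version.}

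This paper replaces those steps with one comparison. Write $c$ for consumption, $v$ for the continuation value of savings, and $v_w$ for their marginal value. Treat $\psi$ as a fixed exponent and consider the index
\[
\frac{c\,v_w^{\psi}}{v}.
\]
The definition of the EIS says that the index is stationary when the agent reoptimizes. The definition of the REMV says that, if she does not, the shock moves it in the direction of $\varepsilon\psi-1$. The index increases with consumption, because saving less lowers $v$ and weakly raises $v_w$. Consumption must therefore move in the direction of $1-\varepsilon\psi$.

The argument has three advantages. First, the existence of the derivative of consumption, its value, and its sign all come from a single equation. Second, there is no nondegeneracy condition to check. Applying the implicit function theorem to the first-order condition requires a strict second-order condition, which the hypotheses of FST do not supply, whereas the slope of the log index is visibly positive. Third, the same comparison signs the response to a discrete shock, with no integration.

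The result proved is Theorem 1 of FST, with two conditions written out that their statement leaves implicit. One is that $\psi$ and $\varepsilon$ exist, without which the statement has no meaning. The other is that $\psi\ge0$, which the last line of their proof takes for granted. This inequality is automatic for aggregators that are homogeneous of degree one. For general aggregators the theorem is false without it, and we determine exactly when the conclusion survives.

\paragraph{Related Literature.} The theorem and the formula for the consumption response are due to FST, who build on the homothetic analysis of \citet{ST}. Theirs is the only proof of the general theorem that we know. Related comparative statics that depend on whether the EIS exceeds one appear in \citet{Epstein} and \citet{INS}.

Our ingredients are familiar. Signing a saving response by evaluating the effect of a shock at the old level of saving is standard in work on precautionary saving with recursive preferences; see \citet{Selden} and \citet{KW}. With an Epstein-Zin aggregator, constancy of our index is the inverted Euler equation that underlies the endogenous grid method \citep{Carroll,Lujan}. Comparing solutions by shifting a monotone equation is in the spirit of \citet{MR}, and our use of the mean value theorem is the one found in textbook treatments of a scalar implicit function. What we add is the observation that, once its exponent is frozen, the Epstein-Zin index works for an arbitrary aggregator.

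\paragraph{Outline.} Section \ref{sec:example} presents the idea with two periods. Section \ref{sec:results} sets out the model and results, and Section \ref{sec:conclusion} closes. Appendix \ref{app:proofs} contains the proofs and Appendix \ref{app:examples} the counterexamples.

\section{The Index in a Two-Period Example}
\label{sec:example}

An agent with wealth $w$ consumes $c$, saves $s=w-c>0$ at gross return $R$, and receives income $e\ge0$ tomorrow. Her continuation value is $v=Rs+e$, so that $v_w=R$. Her aggregator $f(c,v)$ is of the Epstein-Zin form, with discount factor $\beta\in(0,1)$ and elasticity $\psi>0$:
\[
\frac{f_c}{f_v}=\frac{1-\beta}{\beta}\left(\frac{c}{v}\right)^{-1/\psi}.
\]
The first-order condition $f_c/f_v=R$ can be written as
\begin{equation}\label{eq:ez}
\frac{c\,R^{\psi}}{R(w-c)+e}=\left(\frac{1-\beta}{\beta}\right)^{\psi}.
\end{equation}
The left side is the index, and it increases with $c$. At fixed $c$, its elasticity with respect to $R$ is $\psi-1/\varepsilon$, where $\varepsilon=1+e/(Rs)$. The right side does not move. Hence a higher return raises consumption if $\varepsilon\psi<1$ and lowers it if $\varepsilon\psi>1$.

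With a general aggregator the index need not be constant across optima. It is still constant to first order, however, and that is all the argument needs.

\section{Model and Main Results}
\label{sec:results}

\subsection{Model Primitives}

We work with the one-period problem to which FST reduce their dynamic model. An agent with wealth $w>0$ solves
\begin{equation}\label{eq:problem}
\max_{c\in[0,w]} f\bigl(c,v(w-c,\alpha)\bigr).
\end{equation}
The aggregator is $f:\R_+^2\to\R_+$. The continuation value $v:\R_+\times[0,1]\to\R_+$ summarizes portfolio choice, risk attitudes, and all later decisions. It is weakly increasing in the shock $\alpha$. Derivatives of $v$ in its first argument carry the subscript $w$.

\begin{defn}
The environment $(f,v)$ is \emph{strongly regular} if:
\begin{enumerate}
\item[(1)] $f$ is strictly increasing and $C^2$, with $f_{cv}>0$;
\item[(2)] $v$ is strictly increasing in wealth and $C^2$;
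\item[(3)] every solution of \eqref{eq:problem} lies in $(0,w)$.
\end{enumerate}
\end{defn}

Smoothness is required only where consumption, savings, and continuation value are positive, which allows for Epstein-Zin aggregators and Inada conditions. Since $f_c,f_v\ge0$ and $f_{cv}>0$, both marginal utilities are positive there. Every optimum therefore satisfies
\begin{equation}\label{eq:foc}
f_c/f_v=v_w.
\end{equation}
From now on we fix $w$, any selection $c(\alpha)$ of optima, and a point $\alpha_0\in[0,1]$. We put $c_0=c(\alpha_0)$. Derivatives at an endpoint of $[0,1]$ are one-sided.

\subsection{Main Results: The Sign Rule for Small and Large Shocks}

The two statistics are those of FST. As in their proof, the EIS is measured along the path of optima and the REMV at fixed savings.

\begin{defn}[EIS]
With $c=c(\alpha)$ and $v=v(w-c(\alpha),\alpha)$, the \emph{EIS} at $\alpha_0$ is
\[
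\psi=-\frac{\dd\log(c/v)/\dd\alpha}{\dd\log(f_c/f_v)/\dd\alpha}.
\]
\end{defn}

\begin{defn}[REMV]
With partial derivatives taken at $(w-c_0,\alpha_0)$, the \emph{REMV} is
\[
\varepsilon=\frac{\partial\log v_w/\partial\alpha}{\partial\log v/\partial\alpha}.
\]
\end{defn}

A statistic is \emph{defined} when its two derivatives exist and its denominator is nonzero. In particular, if $\varepsilon$ is defined, then $v_\alpha>0$ at $(w-c_0,\alpha_0)$.

\begin{thm}[Flynn, Schmidt, and Toda]\label{thm:main}
Let $(f,v)$ be strongly regular with $v_{ww}\le0$. Suppose that $\psi$ and $\varepsilon$ are defined at $\alpha_0$ and that $\psi\ge0$. Then $c$ is differentiable at $\alpha_0$, and
\begin{equation}\label{eq:sign}
\sgn\left(\frac{\partial c}{\partial\alpha}\right)=\sgn(1-\varepsilon\psi).
\end{equation}
\end{thm}
\begin{proof}
Given in Appendix \ref{app:main}.
\end{proof}

The proof evaluates the log index after the shock at two points, the new optimum and the old one. To first order, the gap between the two values is $(v_\alpha/v)(1-\varepsilon\psi)$ times the size of the shock. Because the index is increasing, the gap between the two consumption levels has the same sign. The aggregator enters only through \eqref{eq:foc}.

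FST also give a formula for the response that does not require concavity. The same argument recovers it, and the formula settles the case $\psi<0$.

\begin{prop}\label{prop:formula}
Let $(f,v)$ be strongly regular, with $\psi$ and $\varepsilon$ defined at $\alpha_0$. Whatever the signs of $\psi$ and $v_{ww}$, consumption is differentiable at $\alpha_0$, and
\begin{equation}\label{eq:formula}
\left(\frac1c+\frac{v_w}{v}-\psi\frac{v_{ww}}{v_w}\right)c_\alpha=\frac{v_\alpha}{v}(1-\varepsilon\psi).
\end{equation}
Hence \eqref{eq:sign} holds if and only if $c_\alpha=0$ or the coefficient of $c_\alpha$ in \eqref{eq:formula} is positive.
\end{prop}
\begin{proof}
Given in Appendix \ref{app:formula}.
\end{proof}

For a discrete shock the comparison is exact. Take $\alpha_1>\alpha_0$, and let $\Delta$ denote the change between the optima at $\alpha_0$ and $\alpha_1$. With $s_0=w-c_0$, define the arc elasticities
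\[
\bar\psi=-\frac{\Delta\log(c/v)}{\Delta\log(f_c/f_v)},
\qquad
\bar\varepsilon=\frac{\log v_w(s_0,\alpha_1)-\log v_w(s_0,\alpha_0)}{\log v(s_0,\alpha_1)-\log v(s_0,\alpha_0)}.
\]

\begin{thm}\label{thm:discrete}
Let $(f,v)$ be strongly regular with $v_{ww}\le0$. If both denominators above are nonzero and $\bar\psi\ge0$, then
\[
\sgn\bigl(c(\alpha_1)-c(\alpha_0)\bigr)=\sgn(1-\bar\varepsilon\bar\psi).
\]
\end{thm}
\begin{proof}
Given in Appendix \ref{app:discrete}.
\end{proof}

This result uses no information about intermediate values of $\alpha$, and consumption may jump between the two endpoints.

\subsection{The Sign Rule under Homotheticity}

In the homothetic case, the conditions on $\psi$ follow from the primitives.

\begin{cor}\label{cor:hom}
Let $(f,v)$ be strongly regular, with $f$ homogeneous of degree one. Then $\psi>0$ whenever it is defined. If also $v(s,\alpha)=g(\alpha)s$ with $g'(\alpha_0)>0$, then $\psi$ is defined, $\varepsilon=1$, and
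\[
\sgn\left(\frac{\partial c}{\partial\alpha}\right)=\sgn(1-\psi).
\]
\end{cor}
\begin{proof}
Given in Appendix \ref{app:hom}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The sign rule of FST expresses the monotonicity of $c\,v_w^\psi/v$ in consumption. The EIS is the exponent that makes this index stationary across optima, and the REMV determines which way a shock pushes it. Consumption moves to offset the push, whether the shock is small or large.

\begin{appendices}
\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}
\begin{proof}
Since $v$ is nonnegative, strictly increasing, and concave in wealth, $v$ and $v_w$ are positive at positive savings. Hold $\psi$ at its value at $\alpha_0$ and define, for $0<x<w$, the $C^1$ function
\begin{equation}\label{eq:G}
G(x,\alpha)=\log x-\log v(w-x,\alpha)+\psi\log v_w(w-x,\alpha).
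\end{equation}
The last two terms are nondecreasing in $x$, so $G_x>1/w$.

By \eqref{eq:foc} and the definition of $\psi$, the map $\alpha\mapsto G(c(\alpha),\alpha)$ has derivative $0$ at $\alpha_0$. By the definition of $\varepsilon$, the map $\alpha\mapsto G(c_0,\alpha)$ has derivative $-B$ there, where $B=(v_\alpha/v)(1-\varepsilon\psi)$. The two maps agree at $\alpha_0$. Subtracting them and using the mean value theorem gives, with $h=\alpha-\alpha_0$,
\begin{equation}\label{eq:key}
Bh+o(h)=G(c(\alpha),\alpha)-G(c_0,\alpha)=G_x(\xi,\alpha)\,\bigl(c(\alpha)-c_0\bigr)
\end{equation}
for some $\xi$ between $c_0$ and $c(\alpha)$. As $G_x>1/w$, this forces $c(\alpha)\to c_0$, and so $\xi\to c_0$, as $h\to0$. Dividing by $h$ gives $c_\alpha=B/G_x(c_0,\alpha_0)$, which has the sign of $1-\varepsilon\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:formula}}
\label{app:formula}
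\begin{proof}
Let $L(x,\alpha)=\log x-\log v(w-x,\alpha)$. Then $L_x>1/w$, with no need for concavity. The map $\alpha\mapsto L(c(\alpha),\alpha)$ is differentiable at $\alpha_0$ because $\psi$ is defined, and $\alpha\mapsto L(c_0,\alpha)$ is differentiable because $v$ is. Their difference is thus $B'h+o(h)$ for some number $B'$. The argument from \eqref{eq:key} onward, applied to $L$, shows that $c$ is differentiable at $\alpha_0$.

By \eqref{eq:foc}, $v_w>0$ at the optimum, so the function $G$ in \eqref{eq:G} is $C^1$ near $(c_0,\alpha_0)$. As before, $G(c(\alpha),\alpha)$ has derivative $0$ at $\alpha_0$. The chain rule gives $G_xc_\alpha=-G_\alpha$, which is \eqref{eq:formula}. The last claim follows because $v_\alpha/v>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:discrete}}
\label{app:discrete}
\begin{proof}
Define $G$ by \eqref{eq:G} with exponent $\bar\psi$. By \eqref{eq:foc} and the definition of $\bar\psi$, we have $G(c(\alpha_1),\alpha_1)=G(c_0,\alpha_0)$. The definition of $\bar\varepsilon$ then gives
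\[
G(c(\alpha_1),\alpha_1)-G(c_0,\alpha_1)=(1-\bar\varepsilon\bar\psi)\log\frac{v(s_0,\alpha_1)}{v(s_0,\alpha_0)}.
\]
The logarithm is positive, and $G(\cdot,\alpha_1)$ is strictly increasing.
\end{proof}

\subsection{Proof of Corollary \ref{cor:hom}}
\label{app:hom}
\begin{proof}
By homogeneity, $f_c/f_v=m(r)$ for a positive $C^1$ function $m$ of $r=c/v$. Euler's identity gives $cf_{cc}=-vf_{cv}<0$. So $f_c$ falls and $f_v$ rises with $c$, and $m'<0$. Whenever $\psi$ is defined, it therefore equals $-m(r)/(rm'(r))>0$.

If $v(s,\alpha)=g(\alpha)s$, then \eqref{eq:foc} reads $m(r)=g(\alpha)$. Thus $r=m^{-1}(g(\alpha))$ is differentiable, and $\log(f_c/f_v)$ has derivative $g'/g\ne0$ at $\alpha_0$. Hence $\psi$ is defined. Finally, $v_{ww}=0$ and $\varepsilon=(g'/g)/(g'/g)=1$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Necessity of the Conditions on the EIS}
\label{app:examples}

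The following examples play no part in the proofs above. They show that the two conditions written out in Theorem \ref{thm:main} cannot be deduced from its other hypotheses.

\begin{prop}
There are strongly regular environments with $v_{ww}\le0$ in which, at some $w$ and $\alpha_0$:
\begin{enumerate}
\item[(1)] $\psi$ and $\varepsilon$ are defined, $\psi<0$, and \eqref{eq:sign} fails;
\item[(2)] neither $c_\alpha$ nor $\psi$ exists, for any selection of optima.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $f(c,v)=(\sqrt c+v)^2$ and $v(s,\alpha)=(\sqrt s+\alpha)^{1/2}$. Then $f_{cv}>0$ and $v_{ww}<0$. The agent maximizes the strictly concave function $\sqrt c+v(w-c,\alpha)$, whose slope tends to $+\infty$ as $c\to0$ and to $-\infty$ as $c\to w$. So the optimum is unique and interior. Since $v_w=1/(4v\sqrt s)$, we have $\varepsilon=-1$.

Let $w=6$. The first-order condition is $c=4s(\sqrt s+\alpha)$, or equivalently
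\[
\alpha=\frac{6-s}{4s}-\sqrt s.
\]
At $\alpha_0=1/4$ this gives $s=1$, $c=5$, and $\dd\alpha/\dd s=-2$. Hence $c_\alpha=1/2$. Using $f_c/f_v=1/(2\sqrt c)$, we find along the path of optima that
\[
\frac{\dd\log c}{\dd\alpha}=\frac1{10},\qquad
\frac{\dd\log v}{\dd\alpha}=\frac3{10},\qquad
\frac{\dd\log(f_c/f_v)}{\dd\alpha}=-\frac1{20}.
\]
Thus $\psi=-4$ and $1-\varepsilon\psi=-3<0$, although $c_\alpha>0$.

(2) Take $v(s,\alpha)=(1+\alpha)\sqrt s$, $w=3$, and $\alpha_0=1/2$. Put $q(c)=v_w(3-c,\alpha_0)$. Choose $u$ continuous on $\R_+$, with a smooth positive derivative on $(0,\infty)$, such that $u'(0+)=\infty$ and
\[
u'\ge q\ \text{ on }(0,1],\qquad u'=q\ \text{ on }[1,2],\qquad u'\le q\ \text{ on }[2,3).
\]
Let $f(c,v)=\exp(u(c)+v)$. Then $f_{cv}>0$, and the infinite slopes of $u$ and $v$ at zero make all optima interior at every level of wealth.

The slope of $u(c)+v(3-c,\alpha)$ is negative on $[1,3)$ if $\alpha>\alpha_0$, and positive on $(0,2]$ if $\alpha<\alpha_0$. So $c(\alpha)\le1$ in the first case and $c(\alpha)\ge2$ in the second. Both $c$ and $c/v$ are therefore discontinuous at $\alpha_0$.
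\end{proof}
\end{appendices}

\begin{thebibliography}{99}

\bibitem[Bansal and Yaron(2004)]{BY}
Bansal, R., and A. Yaron (2004). Risks for the long run: A potential resolution of asset pricing puzzles. \emph{Journal of Finance} 59, 1481--1509.

\bibitem[Carroll(2006)]{Carroll}
Carroll, C. D. (2006). The method of endogenous gridpoints for solving dynamic stochastic optimization problems. \emph{Economics Letters} 91, 312--320.

\bibitem[Epstein(1988)]{Epstein}
Epstein, L. G. (1988). Risk aversion and asset prices. \emph{Journal of Monetary Economics} 22, 179--192.

\bibitem[Epstein and Zin(1989)]{EZ}
Epstein, L. G., and S. E. Zin (1989). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework. \emph{Econometrica} 57, 937--969.

\bibitem[Flynn, Schmidt, and Toda(2023)]{FST}
Flynn, J. P., L. D. W. Schmidt, and A. A. Toda (2023). Robust comparative statics for the elasticity of intertemporal substitution. \emph{Theoretical Economics} 18, 231--265. Preprint: arXiv:2201.10673.

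\bibitem[Iachan, Nenov, and Simsek(2021)]{INS}
Iachan, F. S., P. T. Nenov, and A. Simsek (2021). The choice channel of financial innovation. \emph{American Economic Journal: Macroeconomics} 13, 333--372.

\bibitem[Kimball and Weil(2009)]{KW}
Kimball, M., and P. Weil (2009). Precautionary saving and consumption smoothing across time and possibilities. \emph{Journal of Money, Credit and Banking} 41, 245--284.

\bibitem[Lujan(2026)]{Lujan}
Lujan, A. (2026). The endogenous grid method for Epstein-Zin preferences. arXiv:2601.04438.

\bibitem[Milgrom and Roberts(1994)]{MR}
Milgrom, P., and J. Roberts (1994). Comparing equilibria. \emph{American Economic Review} 84, 441--459.

\bibitem[Schmidt and Toda(2015)]{ST}
Schmidt, L. D. W., and A. A. Toda (2015). Do you save more or less in response to bad news? A new identification of the elasticity of intertemporal substitution. MPRA Paper 78983.

\bibitem[Selden(1979)]{Selden}
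Selden, L. (1979). An OCE analysis of the effect of uncertainty on saving under risk preference independence. \emph{Review of Economic Studies} 46, 73--82.

\bibitem[Weil(1989)]{Weil}
Weil, P. (1989). The equity premium puzzle and the risk-free rate puzzle. \emph{Journal of Monetary Economics} 24, 401--421.

\end{thebibliography}

\end{document}
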